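# A short proof of exponential mixing for the Rauzy–Veech–Zorich induction map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bufetov's theorem on decay of correlations for the Rauzy–Veech–Zorich map, with the exponential rate of Avila and Bufetov. The transfer operator preserves the cone of decreasing homogeneous functions, and it still does so after an explicit rank-one operator is subtracted. One convergent series controls the remainder, and a scalar renewal equation finishes the proof. The invariant measure is constructed along the way.

## 1. Introduction

### The theorem

Fix $m\ge2$ letters. Let $\pi$ be a pair of orderings of the letters, called the top row and the bottom row. We assume that $\pi$ is *irreducible*: no nonempty proper set of letters is an initial segment of both rows. The last letters of the two rows are then distinct, and we call them the *players*.

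In a *move*, one player wins and the other loses. The loser is removed from the end of its row and reinserted in that row immediately after the winner. The move is called $a$ if the bottom player wins and $b$ if the top player wins. Moves preserve irreducibility. A *Rauzy class* $\mathcal R$ is the set of all pairs obtained by moves from a given pair. We fix one.

Write $|\lambda|=\sum_i\lambda_i$, and put
$$\Delta=\{\lambda\in(0,\infty)^m:|\lambda|=1\},\qquad X=\Delta\times\mathcal R .$$
The Rauzy–Veech map $T$ acts on $(\lambda,\pi)\in X$ as follows. The player with the larger coordinate wins, and the corresponding move is applied to $\pi$. The loser's coordinate is subtracted from the winner's, and $\lambda$ is renormalized.

The Rauzy–Veech–Zorich map $G$ applies $T$ through one maximal run of equal moves. Let $X^+$ be the set where the first move is $a$. Then $G^2$ maps $X^+$ to itself. The complementary half of $X$ is treated by exchanging the rows.

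The Hilbert metric on $\Delta$ is
$$d(\lambda,\lambda')=\log\frac{\max_i\lambda_i/\lambda_i'}{\min_i\lambda_i/\lambda_i'} .$$
For a function $\phi$ on $X^+$ or on $X$, let $[\phi]_\alpha$ be the least constant such that
$$|\phi(\lambda,\pi)-\phi(\lambda',\pi)|\le[\phi]_\alpha\, d(\lambda,\lambda')^\alpha\qquad\text{whenever } d(\lambda,\lambda')\le1 .$$

**Theorem.** *The map $G^2:X^+\to X^+$ has a unique absolutely continuous invariant probability measure $\nu$. Let $\alpha>0$, and let $p,p'\in(1,\infty)$ satisfy $1/p+1/p'<1$. There are $C,\delta>0$ such that*
$$\left|\int\phi\cdot\psi\circ G^{2n}\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\right|\le Ce^{-\delta n}\big([\phi]_\alpha+\|\phi\|_{L^p(\nu)}\big)\|\psi\|_{L^{p'}(\nu)}$$
*for all $n\ge0$, all $\phi\in L^p(\nu)$ with $[\phi]_\alpha<\infty$, and all $\psi\in L^{p'}(\nu)$. The same holds for Rauzy classes of unlabelled permutations.*

The case $p>2$, $p'=2$ contains the main theorem of [B]. There $X^+$ is called $\Delta^+$, and $\nu$ is Zorich's measure, restricted to $\Delta^+$ and normalized.

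### Previous results

Zorich [Z], building on Veech [V], constructed the finite invariant measure using zippered rectangles. Bufetov [B, Theorem 4] proved the inequality for $p>2$, $p'=2$ with the rate $\exp(-\delta n^{1/6})$, by Markov approximations.

The best known result, with the simplest proof I know of, is the exponential rate of Avila and Bufetov [AB, Theorem 3]. Their note combines five earlier ingredients:

- Zorich's measure;
- Veech's uniformly expanding first return map;
- an exponential moment for return times of the Teichmüller flow ([B, §11] or [AGY, §6], following earlier work of J. Athreya);
- exponential growth of the renormalization matrices [B];
- Young's tower theorem [Y].

Fougeron [F] extends the recurrence estimates of Kerckhoff [Ker] and of [AGY] to a general class of continued fraction algorithms.

### What is new

The contribution is the proof. It uses no zippered rectangles, flow, formula for the invariant density, expanding first return map, tower or Markov approximation. It quotes no theorem from dynamics. Apart from elementary analysis, it needs only the maximal inequality: a nonnegative supermartingale starting at a constant $Y_0>0$ reaches $2Y_0$ with probability at most $1/2$.

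Two steps, which to my knowledge are new for this problem, make this possible.

1. Lemma 5 splits the transfer operator exactly, inside the cone of decreasing homogeneous functions. This replaces the distortion estimates and the tower theorem by a scalar renewal equation.
2. One series (Proposition 4) gives the finite invariant measure, the exponential rate, and the integrability of the density that is needed for unbounded observables.

The other ideas have known sources. Lemma 3 is a version of Kerckhoff's argument [Ker]; see also [B], [AGY, Appendix A] and [F]. The comparison of induction time with matrix growth comes from [B, AB], and here it reduces to the inequality $1+x\ge2\sqrt x$. Rank-one splitting is modelled on Nummelin's technique for Markov chains [N], and the renewal argument is Kendall's [Ken]. For cones and coupling for expanding maps, see [L, Zw]. Everything we need from these sources is proved below.

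Throughout, $C$ denotes constants depending only on $\mathcal R$ and, in Section 6, on $\alpha,p,p'$. Inequalities between vectors or matrices are entrywise.

## 2. Paths

Regard $\mathcal R$ as a directed graph whose arrows are the moves. A move leaves the winner's row unchanged, so **the winner remains a player**. In the other row it cyclically rotates the letters that follow the winner. Hence $a^e=b^e=\mathrm{id}$ on $\mathcal R$ for some $e\ge1$, and the graph is strongly connected.

To an arrow with winner $w$ and loser $l$ attach the matrix $I+E_{wl}$, where $E_{wl}$ is the matrix unit. For a finite path $\gamma$, let $A_\gamma$ be the product of these matrices, taken from left to right. Then $A_\gamma\ge I$ and $\det A_\gamma=1$. The following fact is classical.

**Lemma 1.** *Every letter is a player at some vertex. There is a loop whose matrix has all entries positive.*

*Proof.* Let $Z$ be the set of letters that never play. Repeating a move brings each rotated letter to the end of its row, so no letter $z\in Z$ is ever rotated. It follows that at every vertex both players come after $z$ in both rows. It also follows that the set of letters after $z$ in a given row is the same at all vertices. Thus $Z$ is a proper initial segment of both rows, so it is empty.

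Join two letters if they are the two players at some vertex. This graph on the letters is connected, because every letter plays and consecutive vertices of $\mathcal R$ share a player. If a loop $\gamma$ uses every arrow, then $A_\gamma$ dominates $I$ plus the adjacency matrix of this graph. So $A_\gamma^{m-1}$ is positive. ∎

### The measure of a path

Let $\mu$ be Lebesgue measure on $X$, normalized so that each simplex has mass 1. Almost every point follows an infinite path under $T$. Every run of equal moves in this path is finite: before renormalization, the winner's coordinate decreases during the run by amounts that are bounded below.

The points whose path begins with $\gamma$ form the image of $\Delta$ under $\lambda\mapsto A_\gamma\lambda/|A_\gamma\lambda|$, placed at the initial vertex of $\gamma$. This map has Jacobian $|A_\gamma\lambda|^{-m}$. Its image is the simplex spanned by the normalized columns of $A_\gamma$. If $q=q(\gamma)$ is the vector of column sums of $A_\gamma$, the measure of the image is therefore
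$$\mu(\gamma)=\frac1{q_1\cdots q_m}\ge|q|^{-m}. \tag{1}$$

The empty path has $q=\mathbf 1=(1,\dots,1)$, and a move replaces $q_l$ by $q_l+q_w$. So each move increases $|q|$ by at least 1 and at most doubles it. By (1), conditionally on the path so far,
$$\mathbb P(\text{the player $l$ loses to the player $w$})=\frac{q_l}{q_l+q_w}. \tag{2}$$

**Lemma 2.** *If the type of move changes $k$ times along $\gamma$, then $\mu(\gamma)\le2^{-k}$.*

*Proof.* Number the runs $0,\dots,k$. During run $j$ the winner and its $q$-coordinate $x_j$ do not change. For $j\ge1$, the winner of run $j-1$ loses the first move of run $j$. This multiplies $q_1\cdots q_m$ by
$$1+x_j/x_{j-1}\ge2\sqrt{x_j/x_{j-1}}.$$
The product of these lower bounds is $2^k\sqrt{x_k/x_0}\ge2^k$, since $x_0=1$. ∎

### Blocks and rounds

Write a path as a word in $a,b$, read from left to right, and cut it after every occurrence of $ba$. The complete pieces, called *blocks*, have the form $a^ib^ja$ with $i\ge0$ and $j\ge1$. Let $F:X\to X$ apply $T$ through the first block. Each branch of $F$ maps onto a whole simplex.

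The map $T:X^+\to X$ is a bijection that preserves the Lebesgue measure class, and $T\circ G^2=F\circ T$ on $X^+$. Its inverse is given on each simplex by a nonnegative matrix, so it does not increase Hilbert distances. Transporting $\phi$ to $X$ therefore does not increase $[\phi]_\alpha$. **So it suffices to prove the theorem for $F$ on $X$.**

The block $\iota=a^{e-1}b^ea$ is a loop at every vertex. Appending it to any path produces a whole number of blocks, and each further copy adds exactly one block.

Append $\iota$ to the loop of Lemma 1. We obtain a loop $\omega$, at a vertex $\pi_0$, which consists of a whole number $N$ of blocks and has a positive matrix. Fix $B\ge2$ such that all entries of $A_\omega$ lie in $[1,B]$, and put
$$\kappa=1-B^{-m-1}.$$

Group the blocks of any path, from its beginning, into *rounds* of $N$ blocks. Let $W_n$ be the set of paths, with any initial vertex, that consist of exactly $n$ rounds. For any finite path $\gamma$, let $h(\gamma)$ be the number of its complete rounds that equal $\omega$.

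## 3. A convergent series

**Lemma 3.** *There are $c\in(0,1)$ and $K>2$ with the following property. Conditionally on any initial path $\gamma$, with probability at least $c$ the path has a longer initial segment $\gamma'$ such that*
$$h(\gamma')>h(\gamma),\qquad |q(\gamma')|<\tfrac K2\,|q(\gamma)| .$$

*Proof.* Put $t=|q(\gamma)|/m$. At any later time, call a letter $i$ *big* if $q_i\ge t$, and *small* otherwise. Formula (2) gives the following.

(∗) If $|q|\le Ht$, then a prescribed sequence of at most $D$ moves whose losers are all big has conditional probability at least $(2^DH)^{-D}$, and it ends with $|q|\le2^DHt$.

We show by induction on $k\le m$ that, with probability at least $c_k>0$, the path reaches a state with at least $k$ big letters and $|q|\le H_kt$. The constants $c_k,H_k$ depend only on $\mathcal R$. For $k=1$, the path $\gamma$ itself works.

Condition on the path up to the first such state for some $k<m$. We may assume that the set $S$ of big letters has exactly $k$ elements. By Lemma 1, a small letter plays at some vertex. Follow a shortest path to such a vertex. It has fewer than $\#\mathcal R$ moves, all between big letters, so (∗) applies and $S$ is unchanged.

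Restart the clock there, and let $\tau\le\infty$ be the first time a new letter becomes big. At every time before $\tau$, some player is small. Indeed, a small winner remains a small player, while a small letter that loses to a big one becomes big.

We claim that
$$Y_n=1_{\{n<\tau\}}\sum_{i\in S}q_i(n)$$
is a supermartingale. Let $n<\tau$. If both players are small, then $Y_{n+1}\le Y_n$. If a big letter $i$ plays a small letter $j$, then $Y_{n+1}=0$ unless $i$ loses. Since $q_i\le Y_n$,
$$\mathbb E(Y_{n+1}\mid\text{past})\le\frac{q_i}{q_i+q_j}\,(Y_n+q_j)\le Y_n .$$
This proves the claim.

Hence, with probability at least $1/2$, we have $Y_n<2Y_0$ for all $n$. On this event $|q(n)|\le2Y_0+mt$ for all $n<\tau$. Since $|q|$ grows by at least 1 per move, $\tau$ is finite, and
$$|q(\tau)|\le4Y_0+2mt\le\big(4\cdot2^{\#\mathcal R}H_k+2m\big)t .$$
This completes the induction.

Once all letters are big, prescribe the following moves. Go to $\pi_0$ by a shortest path. Append between 1 and $N$ copies of $\iota$, so that the entire path consists of complete rounds. Then follow $\omega$. This increases $h$ in a bounded number of moves, so (∗) finishes the proof. ∎

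**Proposition 4.** *There is $s\in(0,1)$ such that*
$$\sum_{n\ge0}\ \sum_{\gamma\in W_n}\kappa^{h(\gamma)}\mu(\gamma)^s<\infty .$$

*Proof.* Let $\gamma_j(x)$ be the shortest initial segment of the path of $x$ with $|q|\ge mK^j$. Then $|q(\gamma_j)|\le2mK^j$. By Lemma 3, conditionally on $\gamma_j$ we have $h(\gamma_{j+1})>h(\gamma_j)$ with probability at least $c$. Therefore
$$\int\kappa^{h(\gamma_j)}\,d\mu\le C\zeta^j,\qquad\text{where }\ \zeta=1-c(1-\kappa)<1 .$$

Let $V_j$ be the set of $\gamma\in\bigcup_nW_n$ with $mK^j\le|q(\gamma)|<mK^{j+1}$. For $\gamma\in W_n$, Lemma 2 and (1) give $2^n\le|q(\gamma)|^m$. So the path of $x$ has at most $C(j+1)$ initial segments in $V_j$, and each of them extends $\gamma_j(x)$. Integrating over $x$ gives
$$\sum_{\gamma\in V_j}\kappa^{h(\gamma)}\mu(\gamma)\le C(j+1)\zeta^j .$$
By (1), $\mu(\gamma)^{s-1}\le(mK^{j+1})^{m(1-s)}$ for $\gamma\in V_j$. Choose $s$ so close to 1 that $\zeta K^{m(1-s)}<1$, and sum over $j$. ∎

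## 4. Splitting the transfer operator

From now on, integrals and norms with no indicated measure refer to $(X,\mu)$.

Extend every function on $X$ to $(0,\infty)^m\times\mathcal R$ so that it is **homogeneous of degree $-m$**. For example, the constant 1 becomes $|\lambda|^{-m}$. For a path $\gamma$ from $\pi'$ to $\pi$, put
$$L_\gamma f(\lambda,\pi)=f(A_\gamma\lambda,\pi'),$$
and let $L_\gamma f$ vanish on the other simplices. Homogeneity absorbs the Jacobian. So the transfer operator $L$ of $F^N$ with respect to $\mu$ satisfies
$$L^n=\sum_{\gamma\in W_n}L_\gamma,\qquad \int L^nf\cdot\psi=\int f\cdot\psi\circ F^{nN}\quad(f\in L^1,\ \psi\in L^\infty).$$
In particular, $L$ preserves integrals and does not increase the $L^1$ norm.

Let $\mathcal C$ be the cone of nonnegative integrable functions on $X$ whose extension is **nonincreasing in each coordinate $\lambda_i$**. For $\lambda,\lambda'\in\Delta$ we have $\lambda\ge e^{-d(\lambda,\lambda')}\lambda'$. Monotonicity and homogeneity therefore give
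$$f(\lambda,\pi)\le e^{m\,d(\lambda,\lambda')}f(\lambda',\pi)\qquad(f\in\mathcal C). \tag{3}$$
By (3), a series of elements of $\mathcal C$ with summable integrals converges everywhere, and its sum lies in $\mathcal C$. Each $L_\gamma$ preserves $\mathcal C$, and hence so does $L$.

Let $u\in\mathcal C$ be the indicator function of $\Delta\times\{\pi_0\}$, so that $\int u=1$. On the vector space $\mathcal C-\mathcal C$ define
$$\eta(f)=B^{-m-1}f(\mathbf 1,\pi_0),\qquad Rf=Lf-\eta(f)\,u .$$

**Lemma 5.** *If $f\in\mathcal C$, then $L_\omega f-\eta(f)u$ belongs to $\mathcal C$ and is at most $\kappa L_\omega f$.*

*Proof.* Only the vertex $\pi_0$ is involved, so we omit it. Write $A=A_\omega$. By homogeneity it suffices to consider $|\lambda|=1$. Then $\mathbf 1\le A\lambda\le B\mathbf 1$, so
$$B^{-m}f(\mathbf 1)\le f(A\lambda)\le f(\mathbf 1).$$
This gives $0\le f(A\lambda)-\eta(f)\le\kappa f(A\lambda)$.

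For monotonicity, let $v\ge0$ and $y=|v|$. Then
$$A(\lambda+v)\ge A\lambda+y\mathbf 1\ge(1+y/B)A\lambda .$$
The function $\chi(y)=1-(1+y)^{-m}$ is concave and vanishes at 0, so $\chi(y/B)\ge\chi(y)/B$. Hence
$$f(A\lambda)-f(A(\lambda+v))\ \ge\ \chi(y/B)\,f(A\lambda)\ \ge\ \chi(y)\,\eta(f)\ =\ \eta(f)\big(u(\lambda)-u(\lambda+v)\big).\qquad∎$$

Thus $R$ preserves $\mathcal C$, and induction on $n$ gives
$$0\le R^nf\le\sum_{\gamma\in W_n}\kappa^{h(\gamma)}L_\gamma f\qquad(f\in\mathcal C).$$

Fix $r$ with $1<r<1/s$. On $X$ we have $0\le L_\gamma1\le1$, and $\int L_\gamma1=\mu(\gamma)$. So for $\gamma\in W_n$, Lemma 2 gives
$$\|L_\gamma1\|_r\le\mu(\gamma)^{1/r}\le\theta^n\mu(\gamma)^s,\qquad\text{where }\ \theta=2^{-(1/r-s)}<1 .$$
Proposition 4 now yields the main estimate:
$$\|R^nf\|_r\le C\theta^n\sup_Xf\qquad(f\in\mathcal C). \tag{4}$$
Since $\mu$ is finite, the same bound holds in $L^1$.

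## 5. Renewal

Put $u_n=\int R^nu$ and $U(z)=\sum_{n\ge0}u_nz^n$. By (4), $U$ is holomorphic for $|z|<1/\theta$. Since $L$ preserves integrals,
$$u_n-u_{n+1}=\eta(R^nu)\ge0,\qquad\sum_{n\ge0}\eta(R^nu)=u_0=1 .$$
Define
$$\rho=\frac1{U(1)}\sum_{n\ge0}R^nu .$$
By (4), $\rho$ is a probability density in $\mathcal C\cap L^r$, and $\|R^n\rho\|_1\le C\theta^n$. Summing the identities $LR^nu=R^{n+1}u+\eta(R^nu)u$ gives $L\rho=\rho$.

Let $\|f\|_{C^1}$ denote the ordinary Euclidean $C^1$ norm on $X$.

**Proposition 6.** *There is $\sigma<1$ such that $\big\|L^nf-\rho\int f\big\|_1\le C\sigma^n\|f\|_{C^1}$ for all $n\geq 0$ and all $f$ with $\|f\|_{C^1}<\infty$.*

*Proof.* First, $U$ has no zero in the closed unit disc. Indeed, $U(1)>0$. At every other point of the disc,
$$(1-z)U(z)=\sum_{n\ge0}\eta(R^nu)\,(1-z^{n+1})$$
has positive real part, because $\eta(u)>0$. So we may choose $\sigma\in(\theta,1)$ such that $U$ has no zero in $|z|\le1/\sigma$.

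Let $\|f\|_{C^1}\le1$. At points of $X$, the partial derivatives of the homogeneous extension of $f$ are bounded by a constant, while those of the extension of 1 all equal $-m$. So $f+C\in\mathcal C$ for a suitable constant $C$. Thus $f$ is a difference of two uniformly bounded elements of $\mathcal C$. By (4), the function $g=f-\rho\int f$ satisfies
$$\int g=0,\qquad\|R^ng\|_1\le C\theta^n .$$

Put $\eta_k=\eta(L^kg)$. Iterating $L=R+\eta(\cdot)u$ gives
$$L^ng=R^ng+\sum_{k=0}^{n-1}\eta_k\,R^{n-1-k}u . \tag{5}$$
The left side has integral zero. Integrating (5) therefore gives the identity of formal power series
$$\sum_{k\ge0}\eta_kz^{k+1}=-\frac1{U(z)}\sum_{n\ge0}z^n\int R^ng .$$
The right side is holomorphic and bounded by $C$ on $|z|\le1/\sigma$. Cauchy's estimate gives $|\eta_k|\le C\sigma^k$. Substituting into (5), and using $\theta<\sigma$, we get $\|L^ng\|_1\le C\sigma^n$. ∎

By density, $L^nf\to\rho\int f$ in $L^1$ for every $f\in L^1$. So $\nu=\rho\mu$ is the only absolutely continuous $F^N$-invariant probability measure. The measure $F_*\nu$ is also absolutely continuous and $F^N$-invariant, so $F_*\nu=\nu$. This proves the first assertion of the theorem.

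## 6. Hölder observables

We may assume that $\alpha\le1$. After subtracting the mean of $\phi$ and rescaling, we may also assume
$$\int\phi\,d\nu=0,\qquad[\phi]_\alpha+\|\phi\|_{L^p(\nu)}\le1 .$$
Put $g=\phi\rho$, so that $\int g=0$ and $\|g\|_1\le1$.

**Smoothing.** Extend $g$ by zero from each simplex to its affine hyperplane. Let $0<\varepsilon\le1/3$, and let $v$ be a vector parallel to this hyperplane with $\max_i|v_i|\le\varepsilon^2$. We estimate the $L^1$ norm of $g(\cdot+v)-g$, omitting $\pi$ from the notation.

If $\min_i\lambda_i\ge\varepsilon$, then $\lambda+v\in\Delta$ and
$$d(\lambda,\lambda+v)\le\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon\le 1.$$
The Hölder condition on $\phi$ and inequality (3) for $\rho$ give
$$|g(\lambda+v)-g(\lambda)|\le C\varepsilon^\alpha\big(1+|\phi(\lambda)|\big)\rho(\lambda).$$
The integral of the right side is at most $C\varepsilon^\alpha$.

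The remaining points contribute at most $2\int_E|g|$, where $E\subset X$ is the set on which $\min_i\lambda_i<2\varepsilon$. We have $\mu(E)\le C\varepsilon$. Two applications of Hölder's inequality give
$$\int_E|g|\le\nu(E)^{1-1/p},\qquad\nu(E)\le\|\rho\|_r\,\mu(E)^{1-1/r}.$$
Altogether, the $L^1$ norm of $g(\cdot+v)-g$ is at most $C\varepsilon^\beta$, where $\beta=\min\{\alpha,(1-1/p)(1-1/r)\}$.

Convolve $g$ with a fixed smooth bump function of integral 1, rescaled so that it is supported on such vectors $v$. The hyperplane has dimension $m-1$, so the restriction $g_\varepsilon$ of the result to $X$ satisfies
$$\|g-g_\varepsilon\|_1\le C\varepsilon^\beta,\qquad\Big|\int g_\varepsilon\Big|\le C\varepsilon^\beta,\qquad\|g_\varepsilon\|_{C^1}\le C\varepsilon^{-2m}.$$
By Proposition 6,
$$\|L^kg\|_1\le C\varepsilon^\beta+C\sigma^k\varepsilon^{-2m}.$$
The choice $\varepsilon=\frac13\sigma^{k/(2m+\beta)}$ makes this exponentially small in $k$.

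Write $n=kN+i$ with $0\le i<N$. Then, for some $\delta_0>0$ and every bounded $\psi$,
$$\Big|\int\phi\cdot\psi\circ F^n\,d\nu\Big|=\Big|\int L^kg\cdot\psi\circ F^i\Big|\le Ce^{-\delta_0n}\sup|\psi| . \tag{6}$$

**Unbounded $\psi$.** Let $\|\psi\|_{L^{p'}(\nu)}=1$, and put $p^*=p/(p-1)$. By hypothesis, $p^*<p'$. For $M>0$, apply (6) to $\psi1_{\{|\psi|\le M\}}$. For the rest of $\psi$, use Hölder's inequality, the invariance of $\nu$, and the bound
$$\|\psi1_{\{|\psi|>M\}}\|_{L^{p^*}(\nu)}\le M^{1-p'/p^*}.$$
This gives
$$\Big|\int\phi\cdot\psi\circ F^n\,d\nu\Big|\le CMe^{-\delta_0n}+M^{1-p'/p^*}.$$
Taking $M=e^{\delta_0n/2}$ proves the inequality of the theorem for $F$, and hence for $G^2$.

**Unlabelled permutations.** In [B] the intervals are numbered by their position in the top row. Renumbering in this way maps $X$ onto the unlabelled space. This map commutes with $G$, preserves the type of each move, and is a permutation of coordinates on each simplex.

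Every absolutely continuous probability measure on $\Delta^+$ lifts to one on $X^+$. By Section 5, the images of the lift under $G^{2Nk}$ converge in total variation to the invariant measure. Hence the projection of that measure is the unique absolutely continuous $G^2$-invariant probability measure on $\Delta^+$. Pulling observables back to $X^+$ preserves their correlations and $L^p$ norms, and does not increase $[\phi]_\alpha$. The unlabelled statement follows, and the theorem is proved. ∎
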